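# Power-law efficiency of canonical and extended Monte Carlo algorithms at the critical point of the four-state Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Velazquez and Castro-Palacio observed that Monte Carlo algorithms extended to the Gaussian ensemble slow down only as a power of the system size $N$ at the critical point of the 2D four-state Potts model. Their evidence was numerical, and the best proven bound, available only for canonical algorithms, was $N^{O(\ln N)}$. We prove power-law bounds in both ensembles. The canonical Metropolis, Swendsen–Wang and Wolff algorithms have polynomial relaxation times. After a canonical warm-up, their extended versions compute every bounded observable to any inverse-polynomial precision in polynomial time. We also show that the Gaussian ensemble lowers the total dispersion from at least $N^{1/2-o(1)}$ to $O(\ln N)$, but does not free the Swendsen–Wang algorithm from the Li–Sokal bound.

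## I. INTRODUCTION

Slow sampling near a phase transition is usually fought by changing either the moves or the ensemble of a Monte Carlo (MC) simulation. The cluster algorithms of Swendsen and Wang (SW) and of Wolff follow the first route [1]. Their gain is limited, since Li and Sokal showed that the SW relaxation time grows at least as fast as the specific heat [2].

Velazquez and Curilef followed the second route [3]. They let the temperature of the environment respond to the energy of the system, so that a canonical algorithm comes to sample the Gaussian ensemble [4]. Velazquez and Castro-Palacio applied this method at the critical point of the 2D four-state Potts model [5] and later combined it with re-weighting [6]. For $N=L^2$ sites and $8\le L\le128$, they fitted the decorrelation time of the energy to $N^{\alpha}$. The exponent fell from 1.06 to 0.78 for the Metropolis algorithm, and from about 0.45 to about 0.1 for the cluster algorithms.

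Whether any power law persists for large $N$ has, to our knowledge, remained open. Lubetzky and Sly proved one for the critical Ising model [7], and Gheissari and Lubetzky for three states [8]. For four states, Ref. [8] gives only $N^{O(\ln N)}$, because the crossing estimates used there are expected to fail near the boundary of a block. The Gaussian ensemble adds a second obstacle. It confines the energy to a window of width about $N^{1/2}$, whereas canonical trajectories wander over about $N^{3/4}$. Fast canonical relaxation therefore does not prevent the window from splitting into poorly connected pieces.

We remove both obstacles in this work. For the first, we compare each block with smaller blocks that protrude from it, so that only bulk crossing estimates are needed. For the second, we store the excess energy of a canonical trajectory in distant parts of the lattice. The treatment is entirely analytical, and all fitted exponents quoted are from Ref. [5].

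## II. OVERVIEW OF THE METHOD

### A. Theoretical background

Consider the Potts model with $q\in\{2,3,4\}$ on an $L\times L$ torus, with $L$ large. Its energy is $U(\sigma)=-\sum_{(x,y)}\delta_{\sigma_x\sigma_y}$, its canonical distribution is $\mu\propto e^{-\beta U}$, and $\beta_c=\ln(1+\sqrt q)$.

Two configurations are *neighbors* if they differ at one site. Their energies then differ by at most 4. A *path* of configurations is a sequence of neighbors. Distances between sites are measured in the maximum norm, and $\Lambda_n(x)$ is the box of radius $n$ around $x$. The letters $c,C$ denote positive constants independent of $L$.

Open each edge joining equal spins independently with probability $p=1-e^{-\beta}$. The resulting bond configuration $\omega$ follows the random-cluster law $\phi$. We freely use its FKG inequality, its domain Markov property, and its monotonicity in $p$ and in the boundary conditions [9].

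Suppose the model is restricted to a subgraph $G$ and some spins are frozen. The bond law is then $\phi^1_G(\,\cdot\,|\mathcal D)$. Here $\phi_G^1$ wires all frozen sites together, and $\mathcal D$ is the decreasing event that no open path joins frozen sites of different spin.

Our upper bounds rest on three published results.

*Blocking* [10, property P5 and duality]. Call $\Lambda_{2d}(x)$ *blocked* if no open path joins its boundary to $\Lambda_d(x)$. At $\beta_c$, with wired boundary conditions on this box, that event has probability at least $c$ for all $d$. By monotonicity and FKG, for $\beta\le\beta_c$ and any $m$ boxes containing no frozen site of $G$,
$$\phi_G^1(\text{all blocked}\,|\,\mathcal D)\ge\phi_G^1(\text{all blocked})\ge c^m. \tag{1}$$

*Ratio mixing* [10]. At $\beta_c$ there is $\theta\in(0,1]$ such that, for $2r\le n$, all boundary conditions $\xi,\xi'$ and all events $\mathcal A$ depending on the bonds of $\Lambda_r$,
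$$\big|\phi^{\xi}_{\Lambda_n}(\mathcal A)-\phi^{\xi'}_{\Lambda_n}(\mathcal A)\big|\le C(r/n)^\theta\,\phi^{\xi}_{\Lambda_n}(\mathcal A). \tag{2}$$

*Flow theorem* [11]. Take an undirected network with demands between $n\ge2$ pairs of vertices. Suppose the capacity of every cut is at least the demand it separates. Then all demands can be routed simultaneously, with each edge carrying at most $C\ln n$ times its capacity.

### B. Gaussian ensemble and extended algorithms

The environment of Ref. [5] has inverse temperature $\beta_{\rm env}(U)=\beta_s+\lambda(U-U_s)/N$. We let $\lambda$ range over a fixed compact subset of $(0,\infty)$; Ref. [5] uses $\lambda\simeq1$ near the critical point. Changing $\beta_s$ amounts to shifting the seed $U_s$, so we set $\beta_s=\beta_c$. With $\mu$ taken at $\beta_c$, the Gaussian ensemble is
$$\nu(\sigma)=z^{-1}\mu(\sigma)\,e^{-\lambda(U(\sigma)-U_s)^2/2N},\qquad z\le1. \tag{3}$$

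We call $\nu$ *$k$-critical* if $z\ge N^{-k}$. The seed that maximizes $z$ gives $\langle\beta_{\rm env}\rangle=\beta_c$. It is 2-critical, because $U$ takes at most $2N+1$ values. Section III E shows that the definition covers the whole range of critical energy fluctuations.

The extended Metropolis algorithm proposes a uniformly chosen neighbor $\sigma'$ and accepts it with probability $\min\{1,\nu(\sigma')/\nu(\sigma)\}$.

The extended cluster algorithms open bonds with probability $p_\sigma=1-e^{-\beta_{\rm env}(U(\sigma))}$, read as zero if negative. An acceptance step then restores detailed balance [3,5]. Write $W_p(\sigma,\omega)=p^{|\omega|}(1-p)^{-U(\sigma)-|\omega|}$, and let ${\rm cl}(\omega)$ be the number of clusters. An accepted SW move $\sigma\to\omega\to\sigma'$ has equilibrium probability
$$q^{-{\rm cl}(\omega)}\min\big\{\nu(\sigma)W_{p_\sigma}(\sigma,\omega),\ \nu(\sigma')W_{p_{\sigma'}}(\sigma',\omega)\big\}. \tag{4}$$
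The Wolff version grows and recolors only the cluster of one random site.

### C. Efficiency and its bounds

For a reversible algorithm in equilibrium, put $\mathcal E(f)=\frac12\langle[f(\sigma_1)-f(\sigma_0)]^2\rangle$. The relaxation time is $\tau_{\rm rel}=\sup_f{\rm Var}(f)/\mathcal E(f)$.

Reference [5] uses the decorrelation time $\tau$ of the energy, which satisfies $\tau\le2\tau_{\rm rel}$. It also uses the total dispersion $\Delta_T^2=(1+\lambda^2){\rm Var}(U)/N$, with $\lambda=0$ in the canonical case, and the efficiency factor $\eta=\tau\Delta_T^2$. We shall prove the following.

**Result 1.** *There is an exponent $a$ such that the canonical Metropolis, SW and Wolff algorithms satisfy $\tau_{\rm rel}\le N^a$ for all $0\le\beta\le\beta_c$. Hence $\tau$ and $\eta$ are also bounded by powers of $N$.*

**Result 2.** *For all $k,A>0$ there is an exponent $a$ with the following property. Run the extended Metropolis, SW or Wolff algorithm for a $k$-critical ensemble, from an initial law bounded by $N^k\nu$. Then for every observable $0\le f\le1$ and every run length $n$,*
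$$\Big\langle\Big[\frac1n\sum_{t=0}^{n-1}f(\sigma_t)-\langle f\rangle_\nu\Big]^2\Big\rangle\le\frac{N^a}{n}+N^{-A}. \tag{5}$$
*Such an initial law can be prepared from any configuration in polynomial expected time.*

**Result 3.** *Let $q=4$ and $\epsilon>0$. Every $k$-critical ensemble has $\Delta_T^2\le2k(\lambda+\lambda^{-1})\ln N$, whereas the critical canonical ensemble has $\Delta_T^2\ge N^{1/2-\epsilon}$. Nevertheless, for some 2-critical ensemble there is an observable whose normalized autocorrelation stays above $1/2$ during $N^{1/2-\epsilon}$ extended SW steps.*

## III. EFFICIENCY AT THE CRITICAL POINT

### A. Canonical algorithms

For a set of sites $B$, let ${\rm Var}_Bf$ be the variance of $f$ with the spins outside $B$ held fixed. Put $V_B(f)=\langle{\rm Var}_Bf\rangle_\mu$.

Consider a block $B=I\times J$, where each factor is either the whole cycle or an interval of at most $0.9L$ sites. Assume $|I|\ge3$, and let $d\le L/200$ be a positive integer with $|I|,|J|\le1000d$.

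Remove from $I$ a set $I_0$, consisting of a middle point if $I$ is an interval and of two opposite points if it is the cycle. Two intervals $I_1,I_2$ remain, each with at most $|I|/2$ sites. Let $B_i$ be the set of sites within distance $7d$ of $I_i\times J$. We claim that, uniformly in $\beta\le\beta_c$,
$$V_B(f)\le C\,[V_{B_1}(f)+V_{B_2}(f)]. \tag{6}$$
The blocks $B_i$ protrude from $B$, and this is where we depart from Refs. [7,8].

Let $f_i$ be the conditional mean of $f$ given the spins outside $B_i$, so that $\langle(f-f_i)^2\rangle=V_{B_i}(f)$. Then $V_B(f)\le2V_B(f_1)+2V_{B_1}(f)$ and $\langle(f_1-f_2)^2\rangle\le2V_{B_1}(f)+2V_{B_2}(f)$. It therefore suffices to prove
$$V_B(f_1)\le C\langle(f_1-f_2)^2\rangle. \tag{7}$$

*First step: a barrier outside the block.* Let $\rho_1$ be the horizontal distance of a site from $I_0$, and $\rho_2$ its vertical distance from $J$. Define
$$R=\{\rho_1\le3d,\ \rho_2\le7d\},\qquad \Sigma=\{\rho_1\le5d,\ 2d\le\rho_2\le6d\}.$$
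Both sets lie in $B_1\cap B_2$.

Let $\mathcal K$ consist of the sites of $R$ with $\rho_2=7d$ and all sites joined to them by open paths inside $R$. Let $\mathcal G$ be the event that $\rho_2\ge2$ throughout $\mathcal K$. If $J$ is the cycle, $\mathcal K$ is empty and $\mathcal G$ is certain.

Cover $R\cap\{\rho_2=4d\}$ by a bounded number of boxes $\Lambda_d(x)$ centered on it. The doubled boxes lie in $\Sigma$, and $\mathcal G$ occurs if they are all blocked. By Eq. (1), $\mathcal G$ has probability at least $c$ given any spins outside $\Sigma$.

The quantity ${\rm Var}_Bf_1$ does not depend on the spins in $\Sigma$. Indeed, $f_1$ does not, and $\Sigma$ is not adjacent to $B$. Consequently,
$$V_B(f_1)\le C\langle\mathbf 1_{\mathcal G}{\rm Var}_Bf_1\rangle. \tag{8}$$

*Second step: conditioning on the barrier.* On $\mathcal G$, put $D=B\cup(R\setminus\mathcal K)$. Condition on $\mathcal K$, on the bonds of $R$ that touch it, and on the spins outside $D$. Denote the conditional variance by ${\rm Var}'$. These data involve no spin of $B$ and no bond touching $B$, so the law of total variance gives
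$$\langle\mathbf 1_{\mathcal G}{\rm Var}_Bf_1\rangle\le\langle\mathbf 1_{\mathcal G}{\rm Var}'f_1\rangle. \tag{9}$$

All bonds between $\mathcal K$ and $D$ are closed. The conditional law is thus a Potts model on the graph $G$ formed by the edges that touch $D$ but not $\mathcal K$.

This graph has no frozen site with $\rho_1\le2d$. Such a site would lie outside $R$ and so have $\rho_2>7d$. Its neighbors in $R$ would then belong to $\mathcal K$, and it would not be adjacent to $D$.

Put $D_i=(I_i\times J)\setminus R$. Under the conditional law, $f_1$ depends only on the spins of $D_2$, and $f_2$ only on those of $D_1$.

*Third step: decoupling the two sides.* We now use the coupling of Refs. [7,8]. Freeze the spins of $D_2$ in two arbitrary ways. The two bond laws are $\phi_G^1$ conditioned on two decreasing events.

Generate both together with a sample $\omega^1$ of $\phi_G^1$, one bond at a time, using a common uniform random number for each bond. FKG and monotonicity ensure that a bond closed in $\omega^1$ is closed in both copies.

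Reveal in this way the set of sites joined to $D_2$ by $\omega^1$-open paths in $D$, together with all bonds touching it. In both copies, closed bonds separate this set from the rest of $D$. The remaining spins therefore have the same conditional law in the two copies.

A lattice path in $D$ from $D_2$ to $D_1$ starts at $\rho_1>3d$ and meets $R\cap\{\rho_1=0\}$. Cover this last set by a bounded number of boxes $\Lambda_d(x)$ centered on it. The doubled boxes contain no frozen site of $G$. By Eq. (1), the revealed set misses $D_1$ with probability at least $c$.

The two laws on $D_1$ are hence at total variation distance at most $1-c$. So the reversible kernel that samples $D_1$ given $D_2$, and then $D_2$ given $D_1$, has second eigenvalue at most $1-c$. This eigenvalue is the largest squared correlation between a function of $D_1$ and a function of $D_2$. Therefore
$${\rm Var}'(f_1-f_2)\ge c\,{\rm Var}'f_1.$$
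Together with Eqs. (8) and (9), this proves Eq. (7).

*Iteration.* Take a block with sides at most $n$, where $200\le n\le L$. Apply Eq. (6) horizontally and then vertically with $d=\lfloor n/200\rfloor$, skipping any side shorter than 3. This gives at most four blocks. Their sides are at most $n/2+28d\le3n/4$, and they lie within distance $14d$ of the original block.

After $O(\ln n)$ rounds all sides are below 200. For such blocks $V_B\le C\sum_{x\in B}V_{\{x\}}$, by comparison with independent uniform spins. Each round costs a constant factor, and the protrusions add up to less than $n/2$. Thus, if $B$ is a square of side $n\le L/2$, or the torus with $n=L$,
$$V_B(f)\le Cn^{C}\sum_{x:\ {\rm dist}(x,B)\le n/2}V_{\{x\}}(f). \tag{10}$$

The Metropolis and Wolff algorithms move to each neighbor with probability at least $c/N$. For them, $\sum_xV_{\{x\}}(f)\le CN\mathcal E(f)$.

For SW we argue as Ullrich does [12]. If $\sigma,\sigma'$ differ only at $x$, their updates have the same law once the four bonds at $x$ are closed. The transition matrix $P$ therefore obeys
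$$\sum_{\sigma''}\min\{P(\sigma,\sigma''),P(\sigma',\sigma'')\}\ge(1-p)^4. \tag{11}$$
Average the inequality $[f(\sigma)-f(\sigma')]^2\le2[f(\sigma)-f(\sigma'')]^2+2[f(\sigma')-f(\sigma'')]^2$ against this overlap. Summing over neighboring pairs, whose weights under $\mu$ are comparable, again gives $\sum_xV_{\{x\}}(f)\le CN\mathcal E(f)$.

Equation (10) for the torus now proves Result 1.

### B. Energy fluctuations of a block

From now on $\beta=\beta_c$. The constants of this subsection depend only on $q$. Call $r$ *admissible* if it is a power of 64 and $1\le r\le L/8$.

To a square $Q$ of $r\times r$ sites, attach the $2r^2$ edges that leave its sites upward or rightward. Let $X_Q$ be their number of open bonds and $U_Q$ their energy, both with the mean subtracted. The conditional mean of $X_Q$ given the spins is $-pU_Q$.

Let $s(r)$ be the standard deviation of $X_Q$. Let $\psi(r)=\|X_Q\|$, where $\|X\|=\inf\{y>0:\langle e^{|X|/y}\rangle\le2\}$ is the exponential Orlicz norm.

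*Growth.* Divide a square of side $Kr$ into $K^2$ squares of side $r$. Their covariances are nonnegative by FKG. By Eq. (2), the covariance at distance $jr$ is at most $Cj^{-\theta}s(r)^2$. Summation gives, for admissible $r\le Kr$,
$$Ks(r)\le s(Kr)\le CK^{2-\theta/2}s(r). \tag{12}$$

*Tails.* Take squares of side $r$ whose lower left corners are at least $4r$ apart. Let $g_i\ge0$ depend on the bonds of the $i$th square. Successive conditioning and Eq. (2) give
$$\Big\langle\prod_ig_i\Big\rangle\le\prod_i\big(C_0\langle g_i\rangle\big). \tag{13}$$

We truncate in the manner of Hoffmann-Jørgensen [13]. Put $Y_i=|X_{Q_i}|\,\mathbf 1\{|X_{Q_i}|>\ell s(r)\}$ and $g_i=e^{Y_i/2\psi(r)}-1$. The Cauchy–Schwarz and Chebyshev inequalities give $\langle g_i\rangle\le\sqrt2/\ell$.

A square of side $64r$ splits into 16 families of 256 squares with the separation above. Within a family, expanding $\prod_i(1+g_i)$ and applying Eq. (13) yields
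$$\big\langle e^{\sum_iY_i/2\psi(r)}\big\rangle\le(1+\sqrt2C_0/\ell)^{256}\le2$$
for a large constant $\ell$. Hence $\psi(64r)\le Cs(r)+32\psi(r)$.

Since $s(64r)\ge64s(r)$, we get $\psi(64r)/s(64r)\le C+\psi(r)/2s(r)$. The ratio is bounded at $r=1$, so
$$\psi(r)\le Cs(r). \tag{14}$$

The same bound holds for $\|U_Q\|$ by Jensen's inequality. For the total energy, apply Eq. (13) to $g_i=e^{|X_{Q_i}|/\psi(r)}$ for $\lfloor L/4r\rfloor^2$ separated squares. Averaged over translations, $\sum_iX_{Q_i}$ equals the centered total bond number times a factor of at least $1/64$. The Jensen and Markov inequalities then give, for $t\ge0$,
$$\mu\big(|U_Q|>Cs(r)t\big)\le2e^{-t},\qquad \mu\big(|U-\langle U\rangle|>Cs(r)(N/r^2+t)\big)\le e^{-t}. \tag{15}$$

*Fluctuations of both signs.* By Eq. (14), $\langle X_Q^4\rangle\le Cs(r)^4$, and so $\langle|X_Q|\rangle\ge cs(r)$. The positive and negative parts of $X_Q$ have equal means. The Paley–Zygmund inequality therefore gives
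$$\phi\big(\pm X_Q\ge cs(r)\big)\ge c. \tag{16}$$

Now freeze arbitrary spins outside $\Lambda_{4r}(x)$, and draw two independent samples $\sigma,\sigma'$ inside it. We claim that there are constants $K_1$ and $c_1\le1$ such that
$${\rm Prob}\big(\pm[U(\sigma')-U(\sigma)]\ge c_1s(r)\big)\ge c_1\qquad\text{whenever } s(r)\ge K_1r. \tag{17}$$

To see this, let $\mathcal N$ be the number of open bonds touching the box. By Eq. (1), with probability at least $c$ the clusters of the frozen sites avoid $\Lambda_{2r}(x)$. Given those clusters, the remaining bonds follow a free random-cluster law. By Eq. (2), this law satisfies Eq. (16), with a smaller probability, for the square $Q$ with corner $x$.

Both $X_Q$ and $\mathcal N-X_Q$ are increasing functions. Let $y$ be a conditional median of the latter. By FKG, each of the events $\pm(\mathcal N-y)\ge cs(r)$ has conditional probability bounded below. So $\mathcal N$ misses any fixed interval of length $cs(r)$ with probability at least some $c'>0$.

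Given the spins, $\mathcal N$ has mean $-pU+\text{const}$ and variance $O(r^2)$. For large $K_1$, Chebyshev's inequality shows that $pU$ misses any fixed interval of length $cs(r)/2$ with probability at least $c'/2$. Center this interval at the value taken by the other sample. The symmetry between $\sigma$ and $\sigma'$ then gives Eq. (17).

### C. Local reservoirs of energy

An *exploration* of a region $Z$ is a random set of configurations that agree outside $Z$ with a starting configuration $\sigma$. Its law may depend only on the spins of $\sigma$ within distance 1 of $Z$. It has *cost* $\Gamma$ if, for $\sigma$ drawn from $\mu$, it contains each configuration $\sigma'$ with probability at most $\Gamma\mu(\sigma')$. It then meets any fixed set $\mathcal B$ with probability at most $\Gamma\mu(\mathcal B)$.

Costs add under unions. For independent explorations of regions at mutual distance at least 2, we can also form the *product*, in which each region takes any of its explored states. Energy changes then add. Costs multiply, because changing one region does not alter the law of exploration of another.

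*Resampling along a path.* Let $B=\Lambda_{4r}(x)$, and fix the spins outside $\Lambda_{8r}(x)$. Write $P_B$ for heat-bath resampling of $B$. Give each pair of configurations the demand $\mu(\sigma)P_B(\sigma,\sigma')$. Give each pair of neighbors differing at $y\in\Lambda_{8r}(x)$ the capacity $N^C\mu(\sigma)P_{\{y\}}(\sigma,\sigma')$.

Applied to indicator functions, Eq. (10) is the cut condition of the flow theorem. There are at most $q^{2N}$ pairs, so the demands can be routed with loads at most $CN$ times the capacities. We use the same routing whenever the spins bordering $\Lambda_{8r}(x)$ are the same.

Draw $\sigma'$ from $P_B(\sigma,\cdot)$, and then a route with probability proportional to its flow. The result is a random path from $\sigma$ to a resampled configuration. Summing the loads at each vertex shows that it is an exploration of $\Lambda_{8r}(x)$ of cost $N^{b_0}$, where $b_0$ depends only on $q$.

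*Ramps.* An *$M$-ramp* is a path from $\sigma$ along which $U-U(\sigma)$ stays in $(-M,M)$ until the last step, where it leaves this interval. Its sign is the side on which it leaves. Let $r_0$ be the largest admissible size not exceeding $L/\sqrt{\ln N}$.

*Given $A$ and $C_1$, there are $K$ and $b$ with the following property. Let $Z$ be a square of side $\lfloor L/30\rfloor$, and let*
$$K\sqrt{N\ln N}\le M\le C_1s(r_0)\ln N. \tag{18}$$
*Then some exploration of $Z$ of cost $N^b$ contains $M$-ramps of both signs with probability at least $1-N^{-A}$.*

To prove this, put $m=\lceil K_2\ln N\rceil$, with $K_2$ to be chosen. Let $r_*$ be the largest admissible $r$ for which $Z$ contains $m$ disjoint squares of side $64r$.

For admissible $r\le r_*$, draw an independent resampling path at the center of each such square. Our exploration consists of the configurations in which one square is anywhere on its path and every other square is at one of its two ends. Its cost is at most $m2^mN^{b_0}$, which is a power of $N$.

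Apply Eqs. (12) and (15) to the squares of side $64r$. Except with probability $N^{-A}/2$, the energy along each of the $m$ paths changes by less than $K_0s(r)\ln N$. The constant $K_0$ depends on $A$ and $b_0$ but not on $K_2$, since $m\le N$.

Choose the largest admissible $r\le r_*$ with $K_0s(r)\ln N\le M$. For large $K_2$ we then have
$$M\le\tfrac12c_1^2\,m\,s(r). \tag{19}$$
Indeed, if $r<r_*$, maximality gives $M<K_0s(64r)\ln N\le CK_0s(r)\ln N$. If $r=r_*$, then $1\le r_0/r\le C\sqrt{K_2}$, and Eqs. (12) and (18) give $M\le CC_1K_2^{1-\theta/4}s(r)\ln N$. In both cases the coefficient of $s(r)\ln N$ grows more slowly than $K_2$.

Since $r\le L/\sqrt m$, Eqs. (18) and (19) imply $s(r)/r\ge K/\sqrt{2K_2}$. We take $K=K_1\sqrt{2K_2}$, so that Eq. (17) applies.

Given the spins outside the resampled boxes, the $m$ net energy changes are independent. By the Chernoff bound, at least $c_1m/2$ of them are at least $c_1s(r)$, and at least as many are at most $-c_1s(r)$. This fails with probability at most $2e^{-c_1m/8}$, which is below $N^{-A}/2$ for large $K_2$.

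Traverse the paths of the first kind one after another. The energy change stays above $-M$, and by Eq. (19) it reaches $M$. Stopping at that moment gives a positive ramp. The paths of the second kind give a negative one.

### D. Motion at nearly constant energy

We now show that a narrow energy window stays connected when any sufficiently rare set of configurations is deleted.

*Given $A$, there is $b$ such that the following holds for every sufficiently large constant $K$, with $w=K\sqrt{N\ln N}$. Let $\mu(\mathcal B)\le N^{-b}$, and draw $\sigma,\sigma'$ independently from $\mu$. Except with probability $N^{-A}$, the condition $|U(\sigma')-U(\sigma)|\le w$ implies that some path from $\sigma$ to $\sigma'$ avoids $\mathcal B$ and satisfies*
$$|U-U(\sigma)|\le4w\quad\text{throughout}. \tag{20}$$

The ramps will play the role of Creutz's demon [14]. They are not monotone, so we operate them by the mountain-climbing argument [15]. Temporary changes are undone as in reversible computation [16].

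*Compensation.* This part of the argument is deterministic. Fix an energy $E$ and a number $H\ge w$. Consider a path, called the *load*, with $|U-E|\le4H$ throughout and $|U-E|\le2w$ at both ends.

Suppose that eight squares lie at distance at least 2 from one another and from all sites changed by the load. Suppose each carries ramps of both signs for every height $M_j=2^jw\le4H$, $j\ge0$. We claim that the ends of the load can be joined, within the product of the load and these ramps, by a path with $|U-E|\le4w$.

Interpolate energies linearly along all paths, and cut each ramp where its energy change equals $\pm M_j$. Divide the squares into two groups of four. *Reservoir $j$* consists of two positive and two negative $M_j$-ramps, one in each square of the first group if $j$ is even, and of the second group if $j$ is odd.

To *prepare* the reservoir, advance each of its ramps in turn to the last zero of its energy change. This operation has zero net energy change and amplitude at most $M_j$.

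From the prepared position, let $y\in(0,1]$ run through the remainders of the two positive ramps in succession. Let $y\in[-1,0)$ do the same for the negative ramps. The energy change $g(y)$ is continuous, equals $\pm2M_j$ at $y=\pm1$, and vanishes only at $y=0$.

Consider a motion elsewhere with piecewise linear energy change $h(x)$, $0\le x\le1$. Assume $|h|\le2M_j$ and $h(0)=h(1)=0$. The function $h(x)+g(y)$ is nonpositive at $y=-1$ and nonnegative at $y=1$. Its zero set must connect the side $x=0$ to the side $x=1$, since otherwise a curve from bottom to top would avoid it.

This zero set is a finite union of convex polygons, segments and points, and it meets those two sides only at $y=0$. It therefore contains a polygonal curve from $(0,0)$ to $(1,0)$. Along this curve the motion is completed at constant total energy, and the reservoir returns to its prepared position.

Prepare reservoir 0 without compensation, which disturbs the energy by at most $w$. For $j=0,1,\dots$, use reservoir $j$ to compensate the preparation of reservoir $j+1$. Then use reservoir $j+1$ to compensate undoing the preparation of reservoir $j$. This frees its four squares for reservoir $j+2$.

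The last reservoir has $2M_j>4H$. Use it to run the load, compensating
$$h={\rm sgn}(U-E)\max\{|U-E|-2w,0\},$$
where $U$ is the energy along the load. Finally, reverse the whole preparation. At all times the total energy is within $3w$ of $E$.

The motion involves nine regions. Rounding each to an adjacent configuration of its path changes the total energy by at most 36. Performing the rounded changes one at a time gives the claimed path.

*Following a canonical trajectory.* Run the random-site heat-bath algorithm in equilibrium for $T$ steps, with $x_t$ the site updated between $\sigma_t$ and $\sigma_{t+1}$. Its spectrum is nonnegative, Eq. (10) bounds its relaxation time, and $\min\mu\ge e^{-CN}$. Hence, for $T$ a suitable power of $N$, the law of $(\sigma_0,\sigma_T)$ is at least $\frac12\mu\otimes\mu$. It suffices to join $\sigma_0$ to $\sigma_T$, when their energies are within $w$, with failure probability at most $N^{-A}/2$.

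Put $E=U(\sigma_0)$. By Eq. (15) with $r=r_0$, we have
$$|U(\sigma_t)-E|\le H:=C_2s(r_0)\ln N\quad\text{for all }t\le T,$$
except with probability $N^{-A}/6$. Here $C_2$ depends only on $A$ and $q$. If $H\le w$, the trajectory itself satisfies Eq. (20), and it meets $\mathcal B$ with probability at most $(T+1)\mu(\mathcal B)$. We may thus assume $H>w$.

Fix eleven squares of side $\lfloor L/30\rfloor$ at mutual distance at least 3. At step $t$, select ten of them at distance at least 2 from $x_t$. Designate one of the ten as the *store* $Z_t$, with $Z_t\ne Z_{t-1}$. These choices depend only on the sequence of updated sites.

In each selected square, draw independent explorations from Sec. III C for all heights $M_j\le4H$. They have the same law and the same energy changes at $\sigma_t$ and at $\sigma_{t+1}$. Taking the accuracy exponent in Sec. III C large enough, all the ramps exist except with probability $N^{-A}/6$.

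If $|U(\sigma_t)-E|\le w$, leave the store unchanged. Otherwise take the least $M_j\ge|U(\sigma_t)-E|$, which is at most $2H$. Follow the store's $M_j$-ramp of sign opposite to $U(\sigma_t)-E$ until the total energy is within $w$ of $E$. Call the resulting configuration $\zeta_t$, and let $\zeta_t'$ be $\sigma_{t+1}$ with the same change in the store.

The configurations $\zeta_t$ and $\zeta_t'$ are equal or neighbors, and both have energy within $2w$ of $E$. Also $\zeta_0=\sigma_0$, and we set $\zeta_T=\sigma_T$.

It remains to join $\zeta'_{t-1}$ to $\zeta_t$. Undo the change in $Z_{t-1}$, and then make the change in $Z_t$. This is a load of amplitude at most $3H+4\le4H$. At least eight other squares explored at step $t-1$ are available, so compensation applies.

Every configuration used in this passage lies in a product of explorations of at most ten squares, started at $\sigma_t$. Given the updated sites, $\sigma_t$ has law $\mu$. The total cost over all $t$ is therefore at most a fixed power of $N$. For large $b$, these explorations meet $\mathcal B$ with probability at most $N^{-A}/6$. This proves the statement containing Eq. (20).

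### E. Extended algorithms

Let $\Phi(S)$ be the equilibrium probability that one step of an extended algorithm leads from $S$ to its complement. We first show that for every $A$ there is $a$ such that
$$N^{-A}\le\nu(S)\le\tfrac12\quad\Longrightarrow\quad\Phi(S)\ge N^{-a}. \tag{21}$$

By Eq. (3), the set $|U-U_s|>w/2$ has $\nu$-probability at most $N^{k-\lambda K^2/8}$. This is below $N^{-A}/2$ for large $K$. Since $\mu\ge N^{-k}\nu$, the parts of $S$ and of its complement with $|U-U_s|\le w/2$ have $\mu$-probabilities at least $N^{-k-A}/2$ and $N^{-k}/4$.

Let $\mathcal B$ consist of the configurations of $S$ that satisfy $|U-U_s|\le5w$ and have a neighbor outside $S$. Every path obeying Eq. (20) between the two parts meets $\mathcal B$. Section III D, with accuracy exponent $2k+A+1$, therefore forces $\mu(\mathcal B)>N^{-b}$.

On $\mathcal B$ we have $\nu\ge N^{-25\lambda K^2/2}\mu$ and $\beta_{\rm env}=\beta_c+o(1)$. From there, the extended Metropolis and Wolff algorithms move to each neighbor with probability at least $c/N$. This proves Eq. (21) for both.

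For SW, first consider a canonical move $\sigma\to\omega\to\sigma'$ in equilibrium. Apply Eq. (11) to each configuration of $\mathcal B$ and one of its neighbors outside $S$. From at least one of the two, the move crosses between $S$ and its complement with probability at least $c$. Each neighbor is used at most $qN$ times. So crossing moves that start at $|U-U_s|\le6w$ have total probability at least $cN^{-b-1}$.

The pairs $(\sigma,\omega)$ and $(\sigma',\omega)$ have the same law, under which $|\omega|$ is binomial given the spins. By Hoeffding's inequality, at least half of that probability remains if we also require
$$\big||\omega|+pU(\sigma)\big|\le K'\sqrt{N\ln N},\qquad\big||\omega|+pU(\sigma')\big|\le K'\sqrt{N\ln N},$$
with $K'$ large.

For such moves, both energies are within $C\sqrt{N\ln N}$ of $U_s$. Hence $\nu/\mu\ge N^{-C}$ at both ends, and $|p_\sigma-p|\le C\sqrt{\ln N/N}$. Taylor expansion gives
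$$\ln\frac{W_{p_\sigma}(\sigma,\omega)}{W_p(\sigma,\omega)}=\frac{(p_\sigma-p)(|\omega|+pU(\sigma))}{p(1-p)}+O\big(N(p_\sigma-p)^2\big)=O(\ln N),$$
and likewise for $\sigma'$. Expression (4) is thus at least $N^{-C}$ times the canonical probability of the move. This proves Eq. (21) for SW.

*Precision of time averages.* The remaining steps are standard [17]. Let $0\le f\le1$ have median $f_*$. Applying Eq. (21) to its level sets gives
$${\rm Var}_\nu f\le\langle|f-f_*|\rangle_\nu=\int_0^1\min\{\nu(f>y),\nu(f\le y)\}\,dy\le N^{-A}+N^a\sqrt{\mathcal E(f)}. \tag{22}$$

Let $P$ be the transition matrix, and put $t=\lceil N^{2a+2A}\rceil$. The function $[(1+P)/2]^tf$ takes values in $[0,1]$ and has $\mathcal E\le1/t$. By Eq. (22), its variance is at most $2N^{-A}$. The eigenvalues of $P$ above $1-1/t$ therefore carry at most $8N^{-A}$ of the variance of $f$.

Averaging over $n$ steps multiplies the contribution of an eigenvalue $x$ by at most $\min\{1,2/[n(1-x)]\}$. In equilibrium, the mean-square error is thus at most $2t/n+8N^{-A}$. An initial law bounded by $N^k\nu$ multiplies this by at most $N^k$. Since $A$ was arbitrary, Eq. (5) follows.

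*Warm-up.* Start from any configuration and run a canonical algorithm, idling with probability $1/2$ at each step. By Result 1, after polynomially many steps the law lies between $\mu/2$ and $3\mu/2$. Accept the current configuration with probability $e^{-\lambda(U-U_s)^2/2N}$, and otherwise repeat. This takes at most $2N^k$ rounds on average and produces a law bounded by $3\nu$. The proof of Result 2 is complete.

*Range of seeds.* Suppose that $\mu(U\le U_s)$ and $\mu(U>U_s)$ both exceed an inverse power of $N$. Apply Result 1 for the Metropolis algorithm to the indicator of $U\le U_s$. It shows that $\mu(|U-U_s|\le4)$ also exceeds an inverse power of $N$. Every such seed is therefore $k$-critical for a fixed $k$.

### F. Total dispersion and a hidden slow mode

Equation (3) gives $\langle e^{\lambda(U-U_s)^2/2N}\rangle_\nu=1/z\le N^k$. By Jensen's inequality,
$$\langle(U-U_s)^2\rangle_\nu\le(2k/\lambda)N\ln N, \tag{23}$$
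which proves the first assertion of Result 3.

The other assertions use two more inputs, for $q=4$. Let $\Delta(n)$ be the difference between the probabilities that a central bond of $\Lambda_n$ is open under wired and free boundary conditions. In infinite volume, each bond of $\Lambda_r$ has covariance of order $\Delta(2r)$ with the event that $\Lambda_{2r}$ is crossed [18, Theorem 1.6(i)]. A recent preprint proves $\Delta(n)=n^{-1/2+o(1)}$ [19, Theorem 1.2].

Sum these covariances over the bonds of $Q$ and apply the Cauchy–Schwarz inequality. By Eq. (2), the variances of $X_Q$ on the torus and in infinite volume are comparable. Hence
$$s(r)\ge cr^2\Delta(2r)=r^{3/2-o(1)}. \tag{24}$$

Let $r_1$ be the largest admissible size. By FKG, the total bond number has variance at least $s(r_1)^2$. Its variance given the spins is at most $N/2$. So ${\rm Var}_\mu U\ge N^{3/2-o(1)}$, which is the second assertion.

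For the third, take a square $Q$ of side $r=r_1/K$, where $K$ is now a large fixed power of 64. Consider its excess energy,
$$F=U_Q-\frac{r^2}{N}\big(U-\langle U\rangle_\mu\big).$$
The first term has standard deviation at least $s(r)-r$. By Eqs. (12) and (15), that of the second is at most $CK^{-\theta/2}s(r)$. Thus $\langle F^2\rangle_\mu\ge s(r)^2/4$. By translation invariance, $F$ has mean zero in every Gaussian ensemble.

The canonical distribution is the mixture of the ensembles (3) with weight $z\sqrt{\lambda/2\pi N}\,dU_s$. Seeds with $z<N^{-2}$ have total weight $O(N^{-3/2})$, so they contribute only $O(N^{1/2})$ to $\langle F^2\rangle_\mu$. Some 2-critical ensemble therefore has ${\rm Var}_\nu F\ge N^{3/2-o(1)}$.

We finish by adapting the argument of Li and Sokal [2]. Write $F=\sum_e\gamma_e\delta_e$, where $\delta_e$ indicates equal spins on the edge $e$ and $|\gamma_e|\le1$. Put $\tilde F(\omega)=p^{-1}\sum_e\gamma_e\omega_e$.

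When bonds are opened with probability $p_\sigma$, the variable $\tilde F$ has conditional mean $(p_\sigma/p)F$ and conditional variance $O(N)$. Its bias is at most $C|U-U_s|$. By Eq. (23), $\langle(F-\tilde F)^2\rangle\le CN\ln N$.

Now bound $[F(\sigma)-F(\sigma')]^2$ by $2[F(\sigma)-\tilde F(\omega)]^2+2[F(\sigma')-\tilde F(\omega)]^2$. For each term, bound the minimum in Eq. (4) by the corresponding entry. This gives $\mathcal E(F)\le CN\ln N$.

By reversibility, the normalized autocorrelation of $F$ after $t$ steps is at least
$$1-t\,\mathcal E(F)/{\rm Var}_\nu F\ge1-tN^{-1/2+o(1)}.$$
This proves Result 3. Table I compares these bounds with earlier work.

| Quantity | Earlier work | Proved here |
|---|---|---|
| Canonical relaxation time | at most $N^{O(\ln N)}$ [8] | at most $N^a$ |
| Run length of extended algorithms | power laws fitted for $L\le128$ [5] | polynomial for any precision $N^{-A}$ |
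| Canonical $\Delta_T^2$ | fitted as $N^{0.36}$ [5] | at least $N^{1/2-\epsilon}$ |
| Gaussian $\Delta_T^2$ | fitted exponent below 0.02 [5] | $O(\ln N)$ |
| Extended SW decorrelation | fitted as $N^{0.098}$ for $U$ [5] | at least $N^{1/2-\epsilon}$ for $F$, at some critical seed |

TABLE I. Size dependences at the critical point of the 2D four-state Potts model.

## IV. FINAL REMARKS

The power-law efficiency reported in Ref. [5] holds for arbitrarily large lattices, in the precise sense of Results 1 and 2. It extends from the energy to all bounded observables, and to $q=2,3,4$. The fitted exponent $\alpha\simeq0.1$ should not, however, be read as a bound on equilibration. The feedback suppresses fluctuations of the total energy, while the exchange of energy between distant regions can remain slow.

Several problems are left open. Our exponents $a$ are not explicit, so we confirm neither the fitted values nor the ranking of algorithms in Ref. [5]. Nothing here applies to the discontinuous transitions at $q>4$, where Eq. (1) fails.

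Equation (5) also does not exclude traps whose probability is smaller than every power of $N$. It therefore does not bound the infinite-run limit that defines $\tau$ for the unmodified Gaussian ensemble. Ganguly and Gheissari recently removed an error term of this kind for the low-temperature Ising model [20], but they use a monotonicity that the extended algorithms lack.

A small change of ensemble avoids this last issue. Adding $N^{-k-A}$ to the Gaussian factor in Eq. (3) moves $\nu$ by at most $N^{-A}$ in total variation. The ratio $\nu/\mu$ then varies by a factor of at most $2N^{k+A}$. Direct comparison with Result 1 gives polynomial bounds on $\tau_{\rm rel}$, $\tau$ and $\eta$ for the corresponding Metropolis algorithm.
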